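\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\resp}{resp.~}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
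\numberwithin{equation}{section}

\title[Socles of Speh inductions beyond Arthur type]
{On the socles of Speh inductions for $p$-adic classical groups beyond Arthur type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the representation of a $p$-adic symplectic or split odd special orthogonal group
induced from a shifted Speh representation and an arbitrary irreducible representation $\pi$.
We show that its socle is always multiplicity-free,
and we remove the shift by an explicit bijection.
Under a condition on the Langlands data of $\pi$,
which for each $\pi$ excludes only finitely many unitary Speh representations,
we determine the socle completely.
This extends results of Atobe, in which $\pi$ is of Arthur type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a non-archimedean local field of characteristic zero.
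Unitary representations of reductive groups over $F$ are constructed, and ruled out,
by deforming parabolically induced representations.
For both purposes one needs to know their irreducible subrepresentations.
For general linear groups, there is a good answer as soon as one factor is a Speh representation.
By Lapid--M\'inguez \cite{LM2},
the product of a ladder representation with \emph{any} irreducible representation
has an irreducible socle, which can be computed.
\vskip 10pt

Let $G_n$ denote $\Sp_{2n}(F)$ or the split group $\SO_{2n+1}(F)$.
The corresponding object for these groups is
\[
\Pi_s = u_\rho(a,b)|\cdot|^s \rtimes \pi,
\]
where
\begin{itemize}
\item
$u_\rho(a,b)$ is the unitary Speh representation attached to
a self-dual supercuspidal representation $\rho$ and integers $a,b \geq 1$;
\item
$\pi$ is an irreducible representation of $G_n$;
\item
$s \in \R$.
\end{itemize}
Its socle can be reducible.
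The reducibility of $\Pi_s$ was studied by Mui\'c \cite{Mu} for $b=1$ and $\pi$ square-integrable,
and by Lapid--Tadi\'c \cite{LT} for $\pi$ supercuspidal.
The results closest to ours are the following.
\begin{itemize}
\item
For $a=b=1$ and $s \neq 0$, the socle is irreducible for every $\pi$.
It was computed by Atobe--M\'inguez \cite{AM1}.
\item
Atobe \cite[Proposition 3.4]{At} proved that the socle is irreducible for every $\pi$
unless $2s$ is an integer with $-b < 2s < a$.
In this remaining range, he determined the socle when $\pi$ is \emph{of Arthur type},
and showed that it is then multiplicity-free (\cite[Theorem 1.1, Corollary 1.2]{At}).
\item
Bo\v{s}njak--Stadler \cite{BS} obtained an irreducibility criterion
for several shifted Speh representations, again with $\pi$ of Arthur type.
\item
Atobe--M\'inguez \cite{AM2} showed that unitary representations of good parity are of Arthur type,
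so that \cite{At} applies to them. See Lo \cite{Lo} for purely bad parity.
\end{itemize}
For $-b < 2s < a$, the method of \cite{At} starts from a unitary induction,
which is semisimple, and is multiplicity-free by the theory of $A$-packets \cite{Ar}.
Neither input is available for a general $\pi$.
In fact, $\Pi_0$ need not be semisimple,
and its socle can occur twice in its composition series (Example \ref{ex.bad}).
\vskip 10pt

Our aim is to treat arbitrary $\pi$.
Put
\[
u^\flat =
\begin{cases}
u_\rho(a-2s,b) & \text{if $2s \in \Z$ and $0 \leq 2s < a$}, \\
u_\rho(a,b+2s) & \text{if $2s \in \Z$ and $-b < 2s \leq 0$}, \\
\one_{\GL_0(F)} & \text{otherwise}.
\end{cases}
\]
We say that $\pi$ is \emph{linked to $u_\rho(a,b)$}
if the Langlands data of $\pi$ contain some $\Delta_\rho[x,y]$ with
\begin{equation}\label{linked}
x \in \frac{a+b}{2}+\Z, \qquad y \leq -\frac{a+b}{2} \leq x < \frac{a-b}{2}.
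\end{equation}

\begin{thm}\label{main}
Let $\pi$ be any irreducible representation of $G_n$, and let $s \in \R$.
\begin{enumerate}
\item
The socle of $\Pi_s$ is multiplicity-free.
In other words,
\[
\dim \Hom(\pi', u_\rho(a,b)|\cdot|^s \rtimes \pi) \leq 1
\]
for every irreducible $\pi'$.
(See Theorem \ref{one}.)

\item
There are an irreducible representation $\pi^\flat$ and a bijection
from the irreducible subrepresentations of $u^\flat \rtimes \pi^\flat$ to those of $\Pi_s$,
both computable in terms of Langlands data.
The bijection preserves multiplicities in the composition series.
(See Theorem \ref{reduction}.)

\item
Suppose that $u^\flat = u_\rho(a',b')$,
and that at least one of $\pi$, $\pi^\flat$ is of Arthur type or is not linked to $u^\flat$.
Then $u^\flat \rtimes \pi^\flat$ is semisimple,
$\soc(\Pi_s)$ has length at most $\min\{a',b'\}+1$,
and the Langlands data of its constituents are given by an algorithm.
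(See Theorem \ref{algorithm}.)
\end{enumerate}
\end{thm}

The theorem is proven more generally with $u_\rho(a,b)|\cdot|^s$ replaced by
any ladder representation on $\rho$ whose segments have consecutive ends.
Parts (1) and (2) do not use the endoscopic classification.
By Frobenius reciprocity, (1) is a multiplicity one theorem for Jacquet modules,
of the kind considered for general linear groups by Aizenbud--Gourevitch \cite{AG}.

Let us record two applications.

\begin{cor}[Corollary \ref{finite}]
Fix an irreducible representation $\pi$, unitary or not.
For all but finitely many triples $(\rho,a,b)$,
the representation $u_\rho(a,b) \rtimes \pi$ is an explicit direct sum
of at most $\min\{a,b\}+1$ inequivalent irreducible representations.
\end{cor}

\begin{cor}[Corollary \ref{irred}]
Suppose that $\pi$ is unitary, or that the hypothesis of Theorem \ref{main} (3) holds.
Then every irreducible subrepresentation of $\Pi_s$ occurs only once in its composition series.
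Moreover, $\Pi_s$ is irreducible exactly when
$\soc(\Pi_s)$ and $\soc(\Pi_{-s})$ are irreducible and isomorphic.
\end{cor}

One case is not settled.
When $u^\flat$ is non-trivial and the hypothesis of (3) fails,
Section \ref{s.one} gives an explicit finite list containing the constituents of $\soc(\Pi_s)$.
We do not decide which members of this list occur,
and we do not prove the bound on the length in that case.
\vskip 10pt

Our first tool is a variant of the derivatives of
Jantzen \cite{J}, M\'inguez \cite{Mi} and Atobe--M\'inguez \cite{AM1}.
It extracts at once all segments with a given extreme end,
as in similar decompositions in \cite{LM2} and \cite{AM2}.
The idea of removing rows or columns from a Speh representation comes from \cite{At}.
Here we differentiate $\pi$ at the same time, and we continue the process at $s=0$.
Our second tool is the leading coefficient of an intertwining operator,
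used in the manner of Kang--Kashiwara--Kim--Oh \cite{KKKO} and Lapid--M\'inguez \cite{LM3}.
See also \cite{Dr} for the orders of poles in type $A$.
\vskip 10pt

Section \ref{s.pre} collects the facts we need.
The three parts of Theorem \ref{main} are proven in the order (2), (1), (3)
in Sections \ref{s.red}, \ref{s.one} and \ref{s.ss}.
Section \ref{s.irred} contains the irreducibility criterion and examples.
Appendix \ref{appA} explains how our derivatives are computed.
\vskip 10pt

\noindent
\textbf{Notation.}
Representations are complex, smooth and of finite length.
We write $\soc(\Pi)$ for the socle of $\Pi$,
and $\one$ for the trivial representation of a trivial group.
For $\pi'$ irreducible, $[\Pi:\pi']$ is its multiplicity in a composition series of $\Pi$, and
\[
h(\pi',\Pi) = \dim \Hom(\pi',\Pi)
\]
is its multiplicity in $\soc(\Pi)$.
We fix one of the two series $(G_n)_{n \geq 0}$,
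and let $\Irr$ be the set of classes of irreducible representations of all $G_n$.
The cuspidal support $\supp(\omega)$ of an irreducible representation $\omega$
of a general linear group is regarded as a multi-set.

\section{Langlands classification and Jacquet modules}\label{s.pre}
This section fixes notation and states the known results used later.

\subsection{General linear groups}\label{s.gl}
Normalized parabolic induction is denoted by $\times$.
Let $\rho$ be an irreducible unitary supercuspidal representation of $\GL_d(F)$,
and let $x,y \in \R$ with $x-y \in \Z$.
The representation $\rho|\cdot|^x \times \dots \times \rho|\cdot|^y$,
in which the exponents go from $x$ to $y$ by steps of one,
has a unique irreducible subrepresentation $\langle x,y \rangle_\rho$.
We denote it by $\Delta_\rho[x,y]$ if $x \geq y$, and by $Z_\rho[x,y]$ if $x \leq y$.
Its Jacquet modules are obtained by cutting the sequence $x,\dots,y$ into consecutive parts,
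and $\langle x,y \rangle_\rho^\vee = \langle -y,-x \rangle_{\rho^\vee}$.

Let $\mm = \{\Delta_1,\dots,\Delta_r\}$ be a multi-set with $\Delta_i = \Delta_{\rho_i}[x_i,y_i]$
and $x_1+y_1 \leq \dots \leq x_r+y_r$.
We write $L(\mm) = \soc(\Delta_1 \times \dots \times \Delta_r)$.
It is irreducible, and every irreducible representation has this form for a unique $\mm$.

\begin{defi}
An \emph{aligned ladder} on $\rho$ is a representation
\[
\tau = L(\Delta_\rho[x_1,y_1], \dots, \Delta_\rho[x_b,y_b]),
\qquad x_1 < \dots < x_b, \quad y_j = y_1+j-1.
\]
Its \emph{diagram} has $b$ columns, aligned at the bottom.
The $j$-th column has the entries $x_j, x_j-1, \dots, y_j$ from top to bottom.
\end{defi}

For example, the diagram of $L(\Delta_\rho[0,-1],\Delta_\rho[1,0],\Delta_\rho[3,1])$ is
\[
\begin{matrix}
 & & 3 \\
0 & 1 & 2 \\
-1 & 0 & 1
\end{matrix}
\]
The largest entry $x_b$ occurs only at the right end of the top row,
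and the smallest entry $y_1$ only at the bottom of the left column.
If the top row has the entries $p,\dots,x_b$, we identify it with $Z_\rho[p,x_b]$.
We identify the left column with $\Delta_\rho[x_1,y_1]$.
Removing either of them leaves an aligned ladder or $\one$.

The rectangular diagrams give the shifted Speh representations.
With
\[
A = \frac{a+b}{2}-1, \qquad B = \frac{a-b}{2},
\]
we have
$u_\rho(a,b) = L(\Delta_\rho[B,-A], \dots, \Delta_\rho[A,-B])$.
It is unitary, and has $a$ rows and $b$ columns.
We set $u_\rho(a,b) = \one$ if $ab=0$.

By Kret--Lapid \cite{KL}, the Jacquet modules of an aligned ladder $\tau$ are as follows.
Cut the diagram into numbered parts, possibly empty,
so that the number weakly increases when one moves right or down.
Each cut contributes, with multiplicity one,
the tensor product of the ladder representations given by its parts.
The Jacquet modules are the direct sums of these terms.
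In particular, if $\sigma$ is the top row or the left column and $\tau^-$ is the rest, then
\begin{equation}\label{emb}
\tau \hookrightarrow \sigma \times \tau^-.
\end{equation}

\begin{lem}\label{commute}
Let $\tau$ be an aligned ladder with left column $\Delta_\rho[x_1,y_1]$ and top row $Z_\rho[p,x_b]$.
Then $\tau \times \Delta_\rho[x,y_1]$ is irreducible for every entry $x$ of the left column,
and $\tau \times Z_\rho[x,x_b]$ is irreducible for every entry $x$ of the top row.
\end{lem}
\begin{proof}
For exponents in one class modulo $\Z$,
write $[x,y] \prec [x',y']$ if $x<x'$ and $y < y' \leq x+1$.
Put $I_j = [x_j,y_j]$.
No $j$ satisfies $I_j \prec [x,y_1]$.
Hence, by the criterion of \cite[Section 5]{LM2},
the first product is irreducible if there is an injection
\[
f \colon \{ j \mid [x,y_1] \prec I_j \} \rightarrow \{ j \mid [x-1,y_1-1] \prec I_j \}
\]
with $I_{f(j)} \prec I_j$.
For $j$ in the source, we have $j \geq 2$ and $y_j \leq x+1 \leq x_{j-1}+1$.
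So $f(j) = j-1$ works.

For the second product, apply the Zelevinsky involution followed by the contragredient.
This sends $Z_\rho[x,x_b]$ to $\Delta_{\rho^\vee}[-x,-x_b]$.
By \cite[Section 3]{LM1}, it sends $\tau$ to the aligned ladder on $\rho^\vee$
whose diagram is the transpose of that of $\tau$, with all signs changed.
We are thus back in the first case.
\end{proof}

The following is a special case of Tadi\'c's criterion \cite[Theorem 1.1]{T2}.

\begin{lem}\label{tadic}
Suppose that $x+y<0$.
Then $u_\rho(a,b) \times \Delta_{\rho'}[x,y]$ is reducible
if and only if $\rho' \cong \rho$ and \eqref{linked} holds.
\end{lem}

Recall also that the factors of an irreducible product may be permuted.

\subsection{Classical groups}
Normalized parabolic induction from $\GL_k(F) \times G_n$ to $G_{n+k}$ is denoted by $\rtimes$.
Call $\mm = \{\Delta_1,\dots,\Delta_r\}$ \emph{negative} if $x_i+y_i<0$ for all $i$.
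Each $\pi \in \Irr$ can be written uniquely as
\[
\pi = L(\mm;\pi_\temp) = \soc(\Delta_1 \times \dots \times \Delta_r \rtimes \pi_\temp)
= \soc(L(\mm) \rtimes \pi_\temp)
\]
with $\mm$ negative and $\pi_\temp$ irreducible and tempered.
These are the \emph{Langlands data} of $\pi$.

For $\omega$, $\pi$, $\pi'$ irreducible, the contragredient and the involution of \cite[Chapter 4]{MVW} give
\begin{equation}\label{mvw}
\Hom(\pi', \omega \rtimes \pi) \cong \Hom(\omega^\vee \rtimes \pi, \pi').
\end{equation}
Moreover, $\omega \rtimes \pi$ and $\omega^\vee \rtimes \pi$ have the same composition factors.

Let $X$ be a representation of $G_n$, and let $\omega$ be an irreducible representation of $\GL_k(F)$.
The normalized Jacquet module of $X$ with respect to $\GL_k(F) \times G_{n-k}$
splits according to the cuspidal support on $\GL_k(F)$.
We write $\Jac_\omega(X)$ for the summand belonging to $\supp(\omega)$.
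The functor $\Jac_\omega$ is exact.
We call $\omega$ a \emph{prefix} of $X$
if $\omega \boxtimes \xi$ is a composition factor of this Jacquet module for some $\xi$.

By the Geometric Lemma (see \cite{T1}),
the Jacquet modules of $\tau \rtimes X$ along maximal parabolic subgroups
have filtrations with graded pieces
\begin{equation}\label{geom}
(\tau_1 \times \omega \times \tau_3^\vee) \boxtimes (\tau_2 \rtimes \xi).
\end{equation}
Here $\tau_1 \boxtimes \tau_2 \boxtimes \tau_3$ and $\omega \boxtimes \xi$
run, with multiplicities, over the composition factors of the Jacquet modules of $\tau$ and of $X$.
For $\tau$ irreducible,
the pieces with $\tau_1 = \tau$ and $\omega = \one$ form the quotient $\tau \boxtimes X$.
The pieces with $\tau_3 = \tau$ and $\omega = \one$ form the subrepresentation coming from the open cell.

\section{Reduction to unitary Speh representations}\label{s.red}
In this section, we prove Theorem \ref{main} (2).

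\subsection{Derivatives along outward segments}
\begin{defi}
An \emph{outward segment} is a representation $\sigma = \langle x,y \rangle_\rho$ which is either
\begin{itemize}
\item $\Delta_\rho[x,y]$ with $x+y<0$; or
\item $Z_\rho[x,y]$ with $x+y>0$.
\end{itemize}
Here $\rho$ is any irreducible unitary supercuspidal representation.
We call $\rho|\cdot|^y$ the \emph{tip} of $\sigma$.
A \emph{tail} of $\sigma$ is a representation $\langle x',y \rangle_\rho$,
where $x'$ is one of $x,\dots,y$.
A \emph{$\sigma$-product of degree $k$} is a product of $k \geq 0$ tails.
\end{defi}

Fix an outward segment $\sigma$.
We say that $\omega$ is \emph{supported in $\sigma$}
if every element of $\supp(\omega)$ occurs in $\supp(\sigma)$.
We will use the following facts.
\begin{enumerate}
\item[(a)]
The contragredient of the tip does not occur in $\supp(\sigma)$.
\item[(b)]
A $\sigma$-product is irreducible, since its segments are nested (\cite{Z}).
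It is determined by its cuspidal support.
\item[(c)]
If $\omega$ is irreducible, supported in $\sigma$, and contains the tip exactly $k$ times,
then $\omega \hookrightarrow \theta \times \omega'$
with $\theta$ a $\sigma$-product of degree $k$ and $\omega'$ irreducible.
\end{enumerate}
For (c), use the Langlands classification in the first case and the Zelevinsky classification in the second.
The tip is an extreme element of $\supp(\sigma)$, so the segments containing it can be placed first.

For a non-zero representation $X$ of $G_n$,
let $\ep_\sigma(X)$ be the largest multiplicity of the tip in $\supp(\omega)$,
as $\omega$ runs over the prefixes of $X$ supported in $\sigma$.

\begin{lem}\label{key}
Let $\theta$ be a $\sigma$-product of degree $k$, and suppose that $\ep_\sigma(X) = 0$.
Then $\ep_\sigma(\theta \rtimes X) = k$.
If a prefix of $\theta \rtimes X$ is supported in $\sigma$ and contains the tip $k$ times,
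then its support contains $\supp(\theta)$.
Moreover,
\[
\Jac_\theta(\theta \rtimes X) \cong \theta \boxtimes X.
\]
\end{lem}
\begin{proof}
Consider a piece \eqref{geom} for which $\theta_1 \times \omega \times \theta_3^\vee$ is supported in $\sigma$.
The tip does not occur in $\omega$ by hypothesis, nor in $\theta_3^\vee$ by (a).
It occurs at most $k$ times in $\theta_1$.
Since it is the last term of each tail, it occurs $k$ times only if $\theta_1 = \theta$.
All assertions follow.
\end{proof}

\begin{prop}\label{datum}
Let $\theta$ be a $\sigma$-product, and let $\xi \in \Irr$ satisfy $\ep_\sigma(\xi) = 0$.
Then $\pi = \soc(\theta \rtimes \xi)$ is irreducible, and
\[
[\theta \rtimes \xi : \pi] = 1, \qquad
\Jac_\theta(\pi) \cong \theta \boxtimes \xi, \qquad
\ep_\sigma(\pi) = \deg \theta.
\]
The map $(\theta,\xi) \mapsto \pi$ is a bijection from the set of such pairs onto $\Irr$.
\end{prop}
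\begin{proof}
By Frobenius reciprocity,
$\Jac_\theta$ is non-zero on every irreducible subrepresentation of $\theta \rtimes \xi$.
Since $\Jac_\theta(\theta \rtimes \xi)$ is irreducible, the first assertions follow from Lemma \ref{key}.
By the same lemma, $\supp(\theta)$ is the smallest support
of a prefix of $\pi$ which is supported in $\sigma$ and contains the tip $\ep_\sigma(\pi)$ times.
Hence $\pi$ determines $\theta$, and then $\xi$.

Conversely, let $\pi \in \Irr$ and $k = \ep_\sigma(\pi)$.
Take a prefix $\omega$ supported in $\sigma$ which contains the tip $k$ times.
After replacing it by the first factor of an irreducible quotient of $\Jac_\omega(\pi)$,
we have $\pi \hookrightarrow \omega \rtimes \xi'$ for some $\xi'$.
By (c), $\pi \hookrightarrow \theta \rtimes \xi$
with $\theta$ a $\sigma$-product of degree $k$ and $\xi$ irreducible.
If $\ep_\sigma(\xi)$ were positive, the transitivity of Jacquet functors would give $\ep_\sigma(\pi) > k$.
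\end{proof}

We call $(\theta,\xi)$ the \emph{$\sigma$-datum} of $\pi$,
and write $\theta = \theta_\sigma(\pi)$ and $\xi = D_\sigma(\pi)$.
Both directions of the bijection are computable in terms of Langlands data (Appendix \ref{appA}).

Let $\theta'$ be a $\sigma$-product and let $\pi \in \Irr$ be arbitrary.
Then $\theta' \rtimes \pi$ embeds in $(\theta' \times \theta_\sigma(\pi)) \rtimes D_\sigma(\pi)$.
Hence its socle is irreducible and of multiplicity one, and
\begin{equation}\label{add}
\soc(\theta' \rtimes \pi) \text{ has the $\sigma$-datum } (\theta' \times \theta_\sigma(\pi), D_\sigma(\pi)).
\end{equation}
In particular, $\pi \mapsto \soc(\theta' \rtimes \pi)$ is injective on $\Irr$.

\begin{lem}\label{socle}
Let $\theta$ and $X$ be as in Lemma \ref{key}.
Let $\Pi \subset \theta \rtimes X$ be a subrepresentation with $\Jac_\theta(\Pi) = \Jac_\theta(\theta \rtimes X)$.
If $\soc(X) \cong \bigoplus_j \xi_j$ with $\xi_j$ irreducible, then
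\[
\soc(\Pi) \cong \bigoplus_j \soc(\theta \rtimes \xi_j),
\qquad
[\Pi : \soc(\theta \rtimes \xi_j)] = [X : \xi_j].
\]
\end{lem}
\begin{proof}
Let $\pi'$ be a composition factor of $\theta \rtimes X$ with $\Jac_\theta(\pi') \neq 0$.
An irreducible quotient of $\Jac_\theta(\pi')$ has the form $\theta \boxtimes \xi'$,
where $\xi'$ is a composition factor of $X$.
So $\pi' = \soc(\theta \rtimes \xi')$ and $\Jac_\theta(\pi') = \theta \boxtimes \xi'$.
This gives the equality of multiplicities.

For such $\pi'$, Frobenius reciprocity gives $h(\pi',\theta \rtimes X) = h(\xi',X)$.
Every irreducible subrepresentation of $\theta \rtimes X$ is of this kind.
It lies in $\Pi$, because $\Jac_\theta$ kills $(\theta \rtimes X)/\Pi$.
\end{proof}

\begin{lem}\label{descent}
Let $u$ be an irreducible self-dual representation of a general linear group
whose support does not contain the tip of $\sigma$.
Let $\pi \in \Irr$ have the $\sigma$-datum $(\theta,\xi)$.
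\begin{enumerate}
\item
We have $\Jac_\theta(u \rtimes \pi) \cong \theta \boxtimes (u \rtimes \xi)$.
A composition factor $\pi'$ of $u \rtimes \pi$ satisfies $\Jac_\theta(\pi') \neq 0$
if and only if $\theta_\sigma(\pi') = \theta$.
\item
If $u \rtimes \pi \cong \bigoplus_l \pi_l$ with $\pi_l$ irreducible, then
\[
u \rtimes \xi \cong \bigoplus_{l \,:\, \theta_\sigma(\pi_l) = \theta} D_\sigma(\pi_l).
\]
\end{enumerate}
\end{lem}
\begin{proof}
In \eqref{geom}, neither $u_1$ nor $u_3^\vee$ contains the tip.
Hence $\ep_\sigma(u \rtimes \xi) = 0$.
Also, in a piece of $\Jac_\theta(u \rtimes \pi)$, the factor $\omega$ contains the tip $\deg \theta$ times.
By Lemma \ref{key}, $\supp(\omega) \supset \supp(\theta)$, so that $u_1 = u_3 = \one$.
This proves the isomorphism in (1).
If $\Jac_\theta(\pi') \neq 0$, it therefore has a quotient $\theta \boxtimes \xi'$ with $\ep_\sigma(\xi') = 0$,
and $\pi'$ has the $\sigma$-datum $(\theta,\xi')$.
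The converse is clear.
For (2), apply $\Jac_\theta$ to the decomposition.
\end{proof}

\subsection{Removing rows and columns}
From now on, $\rho$ is self-dual.
Let $\tau$ be an aligned ladder on $\rho$, with largest entry $t$ and smallest entry $m$.
It is of the form $u_\rho(a,b)$ if and only if its diagram is a rectangle and $t+m=0$.
If it is not of this form, let $\sigma(\tau)$ be
\begin{itemize}
\item the top row if $t+m \geq 0$;
\item the left column if $t+m < 0$,
\end{itemize}
and let $\tau^-$ be the rest of the diagram.
Then $\sigma(\tau)$ is an outward segment.
This is clear if $t+m \neq 0$.
If $t+m=0$, there are at least two rows, so the top row begins with an entry larger than $m = -t$.

\begin{prop}\label{peel}
Let $\sigma = \sigma(\tau)$, and let $\pi \in \Irr$ have the $\sigma$-datum $(\theta,\xi)$.
Put $X = \tau^- \rtimes \xi$.
Then $\ep_\sigma(X) = 0$, and there is an embedding
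\[
\tau \rtimes \pi \hookrightarrow (\sigma \times \theta) \rtimes X
\]
which becomes an isomorphism after applying $\Jac_{\sigma \times \theta}$.
\end{prop}
\begin{proof}
Consider a piece \eqref{geom} for $X$ whose first factor is supported in $\sigma$.
The tip occurs neither in $\tau^-$ nor in $\omega$.
Suppose that it occurs in $(\tau^-_3)^\vee$.
Then $t+m=0$, and $\tau^-_3$ contains the entry $m$.
So it contains the whole bottom row.
As the diagram is not a rectangle, this row is longer than the top row $\sigma$.
Hence $(\tau^-_3)^\vee$ is not supported in $\sigma$, a contradiction.
Thus $\ep_\sigma(X) = 0$.

By Lemma \ref{commute} and \eqref{emb},
\begin{equation}\label{chain}
\tau \rtimes \pi \hookrightarrow \tau \times \theta \rtimes \xi
\cong \theta \times \tau \rtimes \xi
\hookrightarrow (\theta \times \sigma) \rtimes (\tau^- \rtimes \xi).
\end{equation}
By Lemma \ref{key}, $\Jac_{\sigma \times \theta}$ takes the last term to $(\sigma \times \theta) \boxtimes X$.
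This already occurs in $\Jac_{\sigma \times \theta}(\tau \rtimes \pi)$,
as the piece with $\tau_1 = \sigma$, $\tau_3 = \one$ and $\omega = \theta$.
\end{proof}

Repeat the operation $\tau \mapsto \tau^-$ as long as it is defined.
Let $\sigma_1,\dots,\sigma_r$ be the segments removed, in this order,
and let $\tau^\flat$ be what remains.
It is a unitary Speh representation or $\one$.
For $\tau = u_\rho(a,b)|\cdot|^s$ we have $t+m=2s$.
Removing a row lowers this number by one, and removing a column raises it by one.
So in this case $\tau^\flat$ is the representation $u^\flat$ of the introduction.

Given $\pi \in \Irr$, define
\[
\pi^{(0)} = \pi, \qquad
\theta_i = \theta_{\sigma_i}(\pi^{(i-1)}), \qquad
\pi^{(i)} = D_{\sigma_i}(\pi^{(i-1)}), \qquad
\pi^\flat = \pi^{(r)}.
\]
Put $S_i(\xi) = \soc(\sigma_i \times \theta_i \rtimes \xi)$ and $S = S_1 \circ \dots \circ S_r$.
By \eqref{add}, $S$ is an injective map from $\Irr$ to $\Irr$.

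\begin{thm}\label{reduction}
Let $\tau$ be an aligned ladder on $\rho$, and let $\pi \in \Irr$.
If $\soc(\tau^\flat \rtimes \pi^\flat) \cong \bigoplus_j \xi_j$ with $\xi_j$ irreducible, then
\[
\soc(\tau \rtimes \pi) \cong \bigoplus_j S(\xi_j),
\qquad
[\tau \rtimes \pi : S(\xi_j)] = [\tau^\flat \rtimes \pi^\flat : \xi_j].
\]
\end{thm}
\begin{proof}
Apply Proposition \ref{peel} and Lemma \ref{socle} $r$ times.
\end{proof}

When $\tau^\flat = \one$, the socle is $S(\pi^\flat)$, and it has multiplicity one.
For shifted Speh representations, this recovers \cite[Proposition 3.4]{At}.

\section{Multiplicity one}\label{s.one}
We now study $u_\rho(a,b) \rtimes \pi$ for arbitrary $\pi \in \Irr$, and prove Theorem \ref{main} (1).

\subsection{The case where $a=b=1$}
Let $\pi$ be non-tempered, and let $\Delta_{\rho'}[x,y]$ be the first segment in its Langlands data.
Put
\[
\sigma =
\begin{cases}
\Delta_\rho[0,y] & \text{if $\rho' \cong \rho$ and $x=-1$}, \\
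\Delta_{\rho'}[x,y] & \text{otherwise}.
\end{cases}
\]
This is an outward segment, and $\ep_\sigma(\pi) > 0$.
By construction, either $\rho \in \supp(\sigma)$, or $\rho$ is not linked to any tail of $\sigma$.
Let $(\theta,\xi)$ be the $\sigma$-datum of $\pi$.
Let $\theta^+$ be the $\sigma$-product with support $\supp(\theta)+\{\rho\}$, if there is one.

\begin{prop}\label{cusp}
Let $\pi'$ be an irreducible subrepresentation of $\rho \rtimes \pi$.
Then one of the following holds.
\begin{enumerate}
\item
$\pi'$ has the $\sigma$-datum $(\theta,\xi')$ for some $\xi'$, and
$h(\pi',\rho \rtimes \pi) \leq h(\xi',\rho \rtimes \xi)$.
\item
$\theta^+$ exists, $\pi' = \soc(\theta^+ \rtimes \xi)$, and $h(\pi',\rho \rtimes \pi) = 1$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\Jac_\theta(\pi') \neq 0$.
Since $\Jac_\theta$ is exact, it is injective on $\Hom(\pi',\rho \rtimes \pi)$.
So (1) follows from Lemma \ref{descent} (1) with $u = \rho$.

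Suppose that $\Jac_\theta(\pi') = 0$.
We claim that each composition factor $\omega$ of $\rho \times \theta$
embeds in $\theta \times \rho$ or is equal to $\theta^+$.
If $\rho \notin \supp(\sigma)$, then $\rho \times \theta$ is irreducible and the claim is clear.
Otherwise, (c) gives $\omega \hookrightarrow \theta' \times \omega'$,
where $\theta'$ is a $\sigma$-product of the same degree as $\theta$.
Then $\theta' \boxtimes \omega'$ occurs in a Jacquet module of $\rho \times \theta$,
and $\theta'$ contains all the tips.
Hence $\supp(\theta') \supset \supp(\theta)$.
So either $\theta' = \theta$ and $\omega' = \rho$, or $\omega = \theta' = \theta^+$.

For $\omega \hookrightarrow \theta \times \rho$, we have $h(\pi',\omega \rtimes \xi) = 0$
by Frobenius reciprocity.
The representation $\theta^+$ is generic,
so it occurs at most once in $\rho \times \theta$ by the uniqueness of Whittaker functionals.
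A composition series of $\rho \times \theta$ now shows that $\theta^+$ exists, and that
\[
1 \leq h(\pi',\rho \rtimes \pi) \leq h(\pi',\rho \times \theta \rtimes \xi)
\leq h(\pi',\theta^+ \rtimes \xi) \leq 1.
\]
The last inequality is Proposition \ref{datum}.
\end{proof}

\subsection{The case where $ab>1$}
Let $u = u_\rho(a,b)$ with $ab>1$.
If $a \geq 2$, put
\[
\sigma = Z_\rho[B,A], \qquad u' = u_\rho(a-1,b)|\cdot|^{-1/2}, \qquad u'' = u_\rho(a-2,b).
\]
If $a=1$, so that $b \geq 2$, put
\[
\sigma = \Delta_\rho[B,-A], \qquad u' = u_\rho(a,b-1)|\cdot|^{1/2}, \qquad u'' = u_\rho(a,b-2).
\]
In both cases, $\sigma$ is an outward segment.
It is the top row (\resp the left column) of $u$,
and $\sigma^\vee$ is the bottom row (\resp the right column).
Removing $\sigma$ gives $u'$, and removing $\sigma^\vee$ as well gives $u''$.

\begin{prop}\label{branch}
Let $\pi \in \Irr$ have the $\sigma$-datum $(\theta,\xi)$.
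Let $\pi'$ be an irreducible subrepresentation of $u \rtimes \pi$, and put $\xi' = D_\sigma(\pi')$.
Then one of the following holds.
\begin{enumerate}
\item
$\theta_\sigma(\pi') = \sigma \times \theta$ and $h(\pi',u \rtimes \pi) \leq h(\xi',u' \rtimes \xi)$.
\item
$\theta_\sigma(\pi') = \sigma \times \sigma \times \theta$ and $h(\pi',u \rtimes \pi) \leq h(\xi',u'' \rtimes \xi)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $X = u' \rtimes \xi$.
As in \eqref{chain}, we have $u \rtimes \pi \hookrightarrow (\sigma \times \theta) \rtimes X$.

Consider a piece \eqref{geom} for $X$ whose first factor is supported in $\sigma$.
The tip can occur only in $(u'_3)^\vee$, and at most once.
If it does occur, then $u'_3$ contains the whole side $\sigma^\vee$ of the diagram,
so that the support of the first factor contains $\supp(\sigma)$.
It follows that every composition factor $\eta$ of $X$ has $\theta_\sigma(\eta) \in \{\one,\sigma\}$.
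Now $\pi'$ embeds in $(\sigma \times \theta) \rtimes \eta$ for some such $\eta$.
By \eqref{add}, $\theta_\sigma(\pi')$ is $\sigma \times \theta$ or $\sigma \times \sigma \times \theta$.

In the first case, $\Jac_{\sigma \times \theta}(\pi') = (\sigma \times \theta) \boxtimes \xi'$.
Frobenius reciprocity gives
\[
h(\pi',u \rtimes \pi) \leq h(\pi',(\sigma \times \theta) \rtimes X) = h(\xi',X).
\]

In the second case, put $\theta' = \sigma \times \sigma \times \theta$ and $k = \deg \theta$.
Consider a piece \eqref{geom} of $\Jac_{\theta'}(u \rtimes \pi)$.
The tip occurs at most once in each of $u_1$ and $u_3^\vee$, and at most $k$ times in $\omega$.
Since it occurs $k+2$ times in total, all three bounds are attained.
Hence $u_1$ contains the side $\sigma$, and $u_3$ contains the side $\sigma^\vee$.
Also $\supp(\omega) \supset \supp(\theta)$ by Lemma \ref{key}.
Comparing sizes, we see that these three inclusions are equalities.
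So there is exactly one piece, and
\[
\Jac_{\theta'}(u \rtimes \pi) \cong \theta' \boxtimes (u'' \rtimes \xi).
\]
On the other hand, $\Jac_{\theta'}(\pi') = \theta' \boxtimes \xi'$.
The exact functor $\Jac_{\theta'}$ therefore embeds $\Hom(\pi',u \rtimes \pi)$ in $\Hom(\xi',u'' \rtimes \xi)$.
\end{proof}

\begin{thm}\label{one}
For every aligned ladder $\tau$ on $\rho$ and every $\pi \in \Irr$,
the socle of $\tau \rtimes \pi$ is multiplicity-free.
\end{thm}
\begin{proof}
First let $\tau = \rho$.
If $\pi$ is tempered, then $\rho \rtimes \pi$ is a direct summand of a representation
induced from a discrete series representation of a Levi subgroup.
For our groups, such a representation is multiplicity-free by Goldberg \cite{G}.
If $\pi$ is not tempered, use Proposition \ref{cusp} and induction on the rank.
The rank drops because $\theta \neq \one$.

In general, we use induction on the number of entries in the diagram of $\tau$, for all $\pi$ at once.
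The assertion is trivial for $\one$.
If $\tau$ is not a unitary Speh representation,
then $\tau^\flat$ is smaller than $\tau$, and we use Theorem \ref{reduction} and the injectivity of $S$.
If $\tau = u_\rho(a,b)$ with $ab>1$, we use Proposition \ref{branch}.
\end{proof}

In each case of Propositions \ref{cusp} and \ref{branch},
$\pi'$ is determined by its $\sigma$-datum.
For $\pi$ tempered, $\rho \rtimes \pi$ is described by Theorem \ref{atobe} below.
So the induction above also produces, for any $\tau$ and $\pi$,
a computable finite list which contains all constituents of $\soc(\tau \rtimes \pi)$.

\section{Semisimple inductions}\label{s.ss}
In this section, we prove Theorem \ref{main} (3).
The point is that a decomposition of $u \rtimes \pi_0$
can be carried over to $u \rtimes \soc(\sigma \rtimes \pi_0)$ whenever $u \times \sigma$ is irreducible.

\subsection{Poles of intertwining operators}
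Let $\sigma$ be an outward segment, and put $\sigma_z = \sigma|\cdot|^z$ for $z \in \C$.
For a non-zero representation $X$ of $G_n$, let
\[
M(z,X) \colon (\sigma_z)^\vee \rtimes X \rightarrow \sigma_z \rtimes X
\]
be the standard (unnormalized) intertwining operator.
It is meromorphic in $z$ and functorial in $X$.
If $X = \omega \rtimes X_0$, then it is the composition of the standard operators
\begin{equation}\label{factor}
(\sigma_z)^\vee \times \omega \rtimes X_0
\xrightarrow{M_1} \omega \times (\sigma_z)^\vee \rtimes X_0
\xrightarrow{M_2} \omega \times \sigma_z \rtimes X_0
\xrightarrow{M_3} \sigma_z \times \omega \rtimes X_0.
\end{equation}
Here $M_2$ is induced from $M(z,X_0)$,
and $M_1$, $M_3$ are induced from general linear groups.
See \cite[IV.1]{W}.
Poles and leading Laurent coefficients are always taken at $z=0$.
A leading coefficient is a non-zero intertwining operator.
We recall two further standard facts.

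\begin{enumerate}
\item[(I)]
Let $f$ be a section supported in the open cell.
Then $(M(z,X)f)(1)$ is an integral over a compact set.
It is entire in $z$, and it is non-zero at $z=0$ for suitable $f$.
So $M(z,X)$ has no zero at $z=0$.
If it has a pole, its leading coefficient gives a non-zero map
$\Jac_\sigma(\sigma^\vee \rtimes X) \rightarrow \sigma \boxtimes X$
which vanishes on the part coming from the open cell.
Hence $M(z,X)$ is holomorphic at $0$ if no other cell contributes to $\Jac_\sigma(\sigma^\vee \rtimes X)$.

The same argument applies to the operator $\omega_1 \times \omega_2 \rightarrow \omega_2 \times \omega_1$
for irreducible $\omega_1$, $\omega_2$, with one factor twisted by $|\cdot|^{\pm z}$.
In particular, it is holomorphic and non-zero at $0$
if $\omega_1 = \langle x,y \rangle_{\rho'}$ and $\rho'|\cdot|^x \notin \supp(\omega_2)$.

\item[(II)]
For irreducible $\omega_1$, $\omega_2$, the composition
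\[
\omega_1 \times \omega_2|\cdot|^z \rightarrow \omega_2|\cdot|^z \times \omega_1
\rightarrow \omega_1 \times \omega_2|\cdot|^z
\]
is a scalar.
Up to a non-zero constant, it is the product of the corresponding scalars
for all pairs $(\rho_1,\rho_2) \in \supp(\omega_1) \times \supp(\omega_2)$.
The scalar for $(\rho_1,\rho_2)$ has a double pole if $\rho_1 \cong \rho_2$,
a simple zero if $\rho_1 \cong \rho_2|\cdot|^{\pm1}$,
and neither a zero nor a pole otherwise (\cite{Sh}).
\end{enumerate}

\begin{prop}\label{pole}
For $\pi \in \Irr$, the order of the pole of $M(z,\pi)$ is $\ep_\sigma(\pi)$.
The image of its leading coefficient is $\soc(\sigma \rtimes \pi)$.
\end{prop}
\begin{proof}
Let $(\theta,\xi)$ be the $\sigma$-datum of $\pi$, and put $k = \deg \theta$.
Then $M(z,\pi)$ is the restriction of \eqref{factor} with $\omega = \theta$ and $X_0 = \xi$.
We proceed in four steps.

\begin{enumerate}
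\item
\emph{$M_1$ and $M_2$ are holomorphic at $0$.}
The first term of $\sigma^\vee$ is the contragredient of the tip, which is not in $\supp(\theta)$.
So (I) applies to $M_1$.
In a piece \eqref{geom} of $\Jac_\sigma(\sigma^\vee \rtimes \xi)$,
the tip must come from the third factor.
This forces $(\sigma^\vee)_3 = \sigma^\vee$, which is the open cell.
So (I) applies to $M_2$.

\item
\emph{$z^kM_3$ is holomorphic and invertible at $0$.}
It suffices to treat $\sigma' \times \sigma_z \rightarrow \sigma_z \times \sigma'$ for one tail $\sigma'$.
Since $\sigma' \times \sigma$ is irreducible,
this operator and the one in the opposite direction have invertible leading coefficients.
We must show that the pole is simple.
Let $e$ be the number of terms of $\sigma'$.

If $\sigma' \neq \sigma$, the scalar in (II) has a pole of order $2e-(2e-1) = 1$.
The opposite operator is holomorphic and non-zero by (I).
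If $\sigma' = \sigma$, the scalar has a pole of order $2e-(2e-2) = 2$.
The two operators then agree up to a twist and the change $z \mapsto -z$.
In both cases the pole is simple.

\item
\emph{$M_2M_1$ does not vanish on $\sigma^\vee \rtimes \pi$ at $z=0$.}
Let $P$ be the parabolic subgroup from which $\sigma^\vee \rtimes \pi$ is induced,
and let $\overline{N}$ be the unipotent radical of its opposite.
Regard elements of $\pi \subset \theta \rtimes \xi$ as functions,
and choose $v \in \sigma^\vee \boxtimes \pi$ with $v(1) \neq 0$.
Let $f$ be the section which is equal to $v$ on a small compact open subgroup $U \subset \overline{N}$
and vanishes outside $PU$.
Up to translation by a Weyl element,
$M_2M_1$ is given by integration over a closed subgroup of $\overline{N}$.
So one value of $M_2M_1f$ is a positive multiple of $v(1)$, independent of $z$.

Steps (1)--(3) show that the pole of $M(z,\pi)$ has order $k = \ep_\sigma(\pi)$.

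\item
\emph{The image.}
The representation $\pi' = \soc(\sigma \rtimes \pi)$ is irreducible, and $[\sigma \rtimes \pi : \pi'] = 1$.
By \eqref{mvw}, it is the unique irreducible quotient of $\sigma^\vee \rtimes \pi$.
So the image of any non-zero map $\sigma^\vee \rtimes \pi \rightarrow \sigma \rtimes \pi$
has $\pi'$ as its socle and also as a quotient.
By multiplicity one, it is equal to $\pi'$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Decompositions}
\begin{thm}\label{transfer}
Let $u$ be an irreducible self-dual representation of a general linear group,
and let $\sigma$ be an outward segment such that $u \times \sigma$ is irreducible.
Let $\pi_0 \in \Irr$, and suppose that $u \rtimes \pi_0 \cong \bigoplus_{l \in I} \pi_l$ with $\pi_l$ irreducible.
Then
\[
u \rtimes \soc(\sigma \rtimes \pi_0) \cong \bigoplus_{l \in I_{\max}} \soc(\sigma \rtimes \pi_l),
\]
where $I_{\max}$ is the set of $l \in I$ for which $\ep_\sigma(\pi_l)$ is largest.
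In particular, the left hand side is semisimple.
\end{thm}
\begin{proof}
We compute the image of the leading coefficient of $M(z,u \rtimes \pi_0)$ in two ways.

First use \eqref{factor} with $\omega = u$ and $X_0 = \pi_0$.
Since $u \times \sigma$ and its contragredient $u \times \sigma^\vee$ are irreducible,
the leading coefficients of $M_1$ and $M_3$ are invertible.
So the leading coefficient of the composition is the composition of the three leading coefficients.
By Proposition \ref{pole} and the exactness of induction,
its image is isomorphic to $u \rtimes \soc(\sigma \rtimes \pi_0)$.

On the other hand, $M(z,u \rtimes \pi_0) = \bigoplus_l M(z,\pi_l)$ by functoriality.
Only the summands with a pole of the highest order contribute to the leading coefficient.
By Proposition \ref{pole}, these are indexed by $I_{\max}$,
and their images are $\soc(\sigma \rtimes \pi_l)$.
\end{proof}

The initial case is supplied by the following result of Atobe.

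\begin{thm}[{\cite[Section 4.4, in particular Theorem 4.4 and Corollary 4.5]{At}}]\label{atobe}
Let $\pi$ be of Arthur type, for instance tempered.
Then $u_\rho(a,b) \rtimes \pi$ is a direct sum of at most $\min\{a,b\}+1$ irreducible representations,
whose Langlands data can be computed.
\end{thm}

\begin{cor}\label{finite}
Suppose that $\pi \in \Irr$ is not linked to $u = u_\rho(a,b)$.
Then $u \rtimes \pi$ is a direct sum of at most $\min\{a,b\}+1$ inequivalent irreducible representations,
whose Langlands data can be computed.
For a fixed $\pi$, the hypothesis holds for all but finitely many $(\rho,a,b)$.
\end{cor}
\begin{proof}
Write $\pi = L(\Delta_1,\dots,\Delta_r;\pi_\temp)$.
Each $\Delta_i$ is an outward segment, and $u \times \Delta_i$ is irreducible by Lemma \ref{tadic}.
Moreover,
\[
L(\Delta_i,\dots,\Delta_r;\pi_\temp) = \soc\bigl(\Delta_i \rtimes L(\Delta_{i+1},\dots,\Delta_r;\pi_\temp)\bigr).
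\]
Decompose $u \rtimes \pi_\temp$ by Theorem \ref{atobe},
and apply Theorem \ref{transfer} with $\sigma = \Delta_r,\dots,\Delta_1$ in turn.
The number of summands never increases, and they are inequivalent by Theorem \ref{one}.
The last assertion holds because \eqref{linked} implies $a+b \leq -2y$.
\end{proof}

\begin{thm}\label{algorithm}
Let $\tau$ be an aligned ladder with $\tau^\flat = u_\rho(a',b')$, and let $\pi \in \Irr$.
Suppose that at least one of $\pi$, $\pi^\flat$ is of Arthur type or is not linked to $\tau^\flat$.
Then $\tau^\flat \rtimes \pi^\flat$ is semisimple,
and $\soc(\tau \rtimes \pi)$ has length at most $\min\{a',b'\}+1$.
It is computed as follows.
\begin{enumerate}
\item
Decompose $\tau^\flat \rtimes \pi$ or $\tau^\flat \rtimes \pi^\flat$,
whichever the hypothesis allows, by Theorem \ref{atobe} or Corollary \ref{finite}.
In the second case, go to (3).
\item
For $i=1,\dots,r$ in turn, discard the summands $\eta$ with $\theta_{\sigma_i}(\eta) \neq \theta_i$,
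and replace each remaining summand $\eta$ by $D_{\sigma_i}(\eta)$.
\item
Apply $S$ to each summand.
\end{enumerate}
Here $\sigma_i$, $\theta_i$ and $S$ are as in Theorem \ref{reduction}.
\end{thm}
\begin{proof}
The tip of $\sigma_i$ is the unique largest or smallest entry of the diagram from which $\sigma_i$ is removed.
So it does not occur in $\tau^\flat$.
By Lemma \ref{descent} (2), the $i$-th operation in Step (2)
turns a decomposition of $\tau^\flat \rtimes \pi^{(i-1)}$ into one of $\tau^\flat \rtimes \pi^{(i)}$.
Thus we reach Step (3) with a decomposition of $\tau^\flat \rtimes \pi^\flat$
into at most $\min\{a',b'\}+1$ irreducible summands.
We conclude by Theorem \ref{reduction}.
\end{proof}

Theorem \ref{main} is the case $\tau = u_\rho(a,b)|\cdot|^s$
of Theorems \ref{reduction}, \ref{one} and \ref{algorithm}.

\section{An irreducibility criterion and examples}\label{s.irred}

\subsection{Irreducibility}
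\begin{cor}\label{irred}
Let $\Pi_s = u_\rho(a,b)|\cdot|^s \rtimes \pi$.
Suppose that $u^\flat = \one$, or that $\pi$ is unitary,
or that the hypothesis of Theorem \ref{main} (3) holds.
Then $[\Pi_s:\pi'] = 1$ for every irreducible subrepresentation $\pi'$ of $\Pi_s$.
Moreover, $\Pi_s$ is irreducible if and only if
$\soc(\Pi_s)$ and $\soc(\Pi_{-s})$ are irreducible and isomorphic.
\end{cor}
\begin{proof}
In each case, $u^\flat \rtimes \pi^\flat$ is semisimple.
For $\pi$ unitary, this follows from the semisimplicity of $u^\flat \rtimes \pi$
and Lemma \ref{descent} (2), as in the previous proof.
So Theorems \ref{one} and \ref{reduction} give the first assertion.

The second is deduced as in \cite[Corollary 5.2]{At}.
If $\Pi_s$ is irreducible, then $\Pi_{-s} \cong \Pi_s$.
Conversely, suppose that both socles are isomorphic to an irreducible $\pi'$.
By \eqref{mvw}, $\pi'$ is also a quotient of $\Pi_s$.
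Having multiplicity one, it is a direct summand.
As it is the whole socle, $\Pi_s = \pi'$.
\end{proof}

\subsection{Examples}
\begin{ex}
Take the symplectic series and $\rho = \one_{\GL_1(F)}$, and omit $\rho$ from the notation.
For $r \geq 0$, let
\[
\pi_r = L((|\cdot|^{-1})^r;\one).
\]
Its infinitesimal parameter contains the exponent $1$ with multiplicity $r$,
and the exponent $0$ only once.
So $\pi_r$ is not of Arthur type when $r \geq 2$.
It is not linked to $u(2,2)$.

By \cite[Section 5.2]{At},
\[
u(2,2) \rtimes \one \cong L(\Delta[0,-1]^2;\one) \oplus L(\Delta[0,-1];T),
\]
where $T$ is the tempered representation denoted there by $\pi(0^+,0^+,1^+)$.
For $\sigma = |\cdot|^{-1}$, we have $\ep_\sigma(u(2,2) \rtimes \one) = 0$.
By \eqref{add}, both summands survive each application of Theorem \ref{transfer}.
Hence
\[
u(2,2) \rtimes \pi_r \cong
L((|\cdot|^{-1})^r,\Delta[0,-1]^2;\one) \oplus L((|\cdot|^{-1})^r,\Delta[0,-1];T).
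\]
Next let $\tau = u(2,3)|\cdot|^{-1/2}$.
Then $\sigma_1 = \Delta[-1,-2]$, $\theta_1 = \one$, $\tau^\flat = u(2,2)$ and $\pi_r^\flat = \pi_r$.
So $\soc(\tau \rtimes \pi_r)$ has length two.
Its constituents are obtained by adding $\Delta[-1,-2]$ to the two Langlands data above.
\end{ex}

The next example shows that Corollaries \ref{finite} and \ref{irred} are false without a hypothesis on $\pi$.
In particular, Theorem \ref{main} (1) cannot be strengthened to multiplicity one in the composition series.

\begin{ex}\label{ex.bad}
Let $\chi$ be a character of $F^\times$ of order two.
For $\Sp_2(F)$, the representation $\pi = \chi|\cdot|^{-1} \rtimes \one$ is irreducible,
while $\chi \rtimes \one = T^+ \oplus T^-$ with $T^\pm$ tempered and inequivalent.
Note that $\pi$ is linked to $u_\chi(1,1) = \chi$.

Put $\Pi = \chi \rtimes \pi$.
It has the subrepresentation $\pi' = L(\Delta_\chi[0,-1];\one)$
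and the two further composition factors $L(\chi|\cdot|^{-1};T^\pm)$.
By \eqref{geom}, $\Jac_\chi(\Pi)$ has length two,
and $\Jac_\chi$ is non-zero on every irreducible subrepresentation.
So $\Pi$ is not semisimple.

By \eqref{mvw}, an irreducible subrepresentation of multiplicity one in $\Pi$ is a direct summand.
Hence some irreducible subrepresentation has multiplicity at least two.
It accounts for all of $\Jac_\chi(\Pi)$, so it is $\pi'$ and there is no other.
Together with Theorem \ref{one}, we obtain
\[
\soc(\Pi) = \pi', \qquad [\Pi:\pi'] = 2.
\]
In particular, the candidates $L(\chi|\cdot|^{-1};T^\pm)$ from Proposition \ref{cusp} (1)
do not occur in the socle.
\end{ex}

\appendix
\section{Computation of $\sigma$-data}\label{appA}
We show that the bijection in Proposition \ref{datum} reduces to known algorithms.

\subsection{The case where $\sigma = \Delta_{\rho'}[x,y]$}
The definition of $\ep_\sigma$ and the proof of Proposition \ref{datum}
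apply equally to general linear groups, where $\tau_3$ is absent from \eqref{geom}.
Thus each $L(\mm)$ is uniquely of the form $\soc(\theta \times L(\nn))$,
with $\theta$ a $\sigma$-product and $\ep_\sigma(L(\nn)) = 0$.
One passes from $(\theta,\nn)$ to $\mm$ by adding one tail at a time,
and from $\mm$ to $(\theta,\nn)$ by removing tails as long as possible.
Algorithms for the operation $\omega \mapsto \soc(\Delta \times \omega)$ and for its inverse
are given in \cite[Section 5]{LM2} and \cite{CP}.

\begin{prop}
In this notation, $\mm$ is negative if and only if $\nn$ is.
In that case, the $\sigma$-datum of $L(\mm;\pi_\temp)$ is $(\theta, L(\nn;\pi_\temp))$.
\end{prop}
\begin{proof}
The union and the intersection of two linked negative segments are negative (or empty).
So by \cite{Z}, all composition factors of a product of negative segments have negative data.
The tails of a negative segment are negative.
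Now $L(\mm)$ is a composition factor of $\theta \times L(\nn)$.
By the Geometric Lemma, $L(\nn)$ is a composition factor of a product of tails of segments of $\mm$.
This proves the first assertion.

Put $X = L(\nn) \rtimes \pi_\temp$.
We claim that $\ep_\sigma(X) = 0$.
Consider a piece \eqref{geom} with $\tau = L(\nn)$ whose first factor is supported in $\sigma$.
The tip does not occur in $\tau_1$, since $\ep_\sigma(L(\nn)) = 0$.
It does not occur in $\omega$, since $\theta_\sigma(\pi_\temp) = \one$ by Casselman's criterion.
If it occurred in $\tau_3^\vee$, then some segment $[x',y']$ of $\nn$
would satisfy $x' \geq -y$ and $y' \geq -x$.
This is impossible, as $x'+y' < 0 < -x-y$.

By Lemma \ref{socle},
$\soc(\theta \rtimes X) = \soc(\theta \rtimes L(\nn;\pi_\temp))$, which is irreducible.
It contains $L(\mm;\pi_\temp)$, because $L(\mm) \rtimes \pi_\temp \subset \theta \rtimes X$.
\end{proof}

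\subsection{The case where $\sigma = Z_{\rho'}[x,y]$}
Write $\pi \mapsto \hat\pi$ for the Aubert involution,
and put $\omega^* = \hat\omega^\vee$ for general linear groups.
Then $\sigma^* = \Delta_{\rho'^\vee}[-x,-y]$ is an outward segment of the previous kind.
By \cite[Th\'eor\`eme 1.7]{Au},
the composition factors of the Jacquet modules of $\hat\pi$ are obtained from those for $\pi$
by $\omega \boxtimes \xi \mapsto \omega^* \boxtimes \hat\xi$.
The proof of Proposition \ref{datum} characterizes the $\sigma$-datum in terms of these composition factors.
Hence $\pi$ has the $\sigma$-datum $(\theta,\xi)$
if and only if $\hat\pi$ has the $\sigma^*$-datum $(\theta^*,\hat\xi)$.
Finally, the Langlands data of $\hat\pi$ are computed from those of $\pi$ by the algorithm of \cite{AM1}.

\begin{thebibliography}{KKKO}

\bibitem[AG]{AG}
A. Aizenbud and D. Gourevitch,
\emph{Multiplicity free Jacquet modules}.
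Canad. Math. Bull. \textbf{55} (2012).

\bibitem[Ar]{Ar}
J. Arthur,
\emph{The endoscopic classification of representations: orthogonal and symplectic groups}.
Amer. Math. Soc. Colloq. Publ. \textbf{61}, 2013.

\bibitem[At]{At}
H. Atobe,
\emph{On the socles of certain parabolically induced representations of $p$-adic classical groups}.
Represent. Theory \textbf{26} (2022), 515--541.

\bibitem[AM1]{AM1}
H. Atobe and A. M\'inguez,
\emph{The explicit Zelevinsky--Aubert duality}.
Compos. Math. \textbf{159} (2023).

\bibitem[AM2]{AM2}
H. Atobe and A. M\'inguez,
\emph{Unitary dual of $p$-adic split $\SO_{2n+1}$ and $\Sp_{2n}$: the good parity case (and slightly beyond)}.
arXiv:2505.09991.

\bibitem[Au]{Au}
A.-M. Aubert,
\emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}.
Trans. Amer. Math. Soc. \textbf{347} (1995); erratum, \textbf{348} (1996).

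\bibitem[BS]{BS}
B. Bo\v{s}njak and A. Stadler,
\emph{Irreducibility of the parabolic induction of essentially Speh representations and a representation of Arthur type over a $p$-adic field}.
arXiv:2504.01226.

\bibitem[CP]{CP}
K. Y. Chan and B. Pattanayak,
\emph{Algorithms for parabolic inductions and Jacquet modules in $\GL_n$}.
arXiv:2503.00886.

\bibitem[Dr]{Dr}
J. Droschl,
\emph{Socle formulas and pole orders in type A via vanishing cycles}.
arXiv:2612.02107.

\bibitem[G]{G}
D. Goldberg,
\emph{Reducibility of induced representations for $\Sp(2n)$ and $\SO(n)$}.
Amer. J. Math. \textbf{116} (1994).

\bibitem[J]{J}
C. Jantzen,
\emph{Tempered representations for classical $p$-adic groups}.
Manuscripta Math. \textbf{145} (2014).

\bibitem[KKKO]{KKKO}
S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh,
\emph{Simplicity of heads and socles of tensor products}.
Compos. Math. \textbf{151} (2015).

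\bibitem[KL]{KL}
A. Kret and E. Lapid,
\emph{Jacquet modules of ladder representations}.
C. R. Math. Acad. Sci. Paris \textbf{350} (2012).

\bibitem[LM1]{LM1}
E. Lapid and A. M\'inguez,
\emph{On a determinantal formula of Tadi\'c}.
Amer. J. Math. \textbf{136} (2014).

\bibitem[LM2]{LM2}
E. Lapid and A. M\'inguez,
\emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}.
Selecta Math. (N.S.) \textbf{22} (2016).

\bibitem[LM3]{LM3}
E. Lapid and A. M\'inguez,
\emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}.
Adv. Math. \textbf{339} (2018).

\bibitem[LT]{LT}
E. Lapid and M. Tadi\'c,
\emph{Some results on reducibility of parabolic induction for classical groups}.
Amer. J. Math. \textbf{142} (2020).

\bibitem[Lo]{Lo}
C.-H. Lo,
\emph{On unitary representations of $p$-adic $\Sp_{2n}$ and $\SO_{2n+1}$ of purely bad parity}.
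arXiv:2610.41742.

\bibitem[Mi]{Mi}
A. M\'inguez,
\emph{Sur l'irr\'eductibilit\'e d'une induite parabolique}.
J. Reine Angew. Math. \textbf{629} (2009).

\bibitem[MVW]{MVW}
C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger,
\emph{Correspondances de Howe sur un corps $p$-adique}.
Lecture Notes in Math. \textbf{1291}, Springer, 1987.

\bibitem[Mu]{Mu}
G. Mui\'c,
\emph{Reducibility of generalized principal series}.
Canad. J. Math. \textbf{57} (2005).

\bibitem[Sh]{Sh}
F. Shahidi,
\emph{Fourier transforms of intertwining operators and Plancherel measures for $\GL(n)$}.
Amer. J. Math. \textbf{106} (1984).

\bibitem[T1]{T1}
M. Tadi\'c,
\emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}.
J. Algebra \textbf{177} (1995).

\bibitem[T2]{T2}
M. Tadi\'c,
\emph{Irreducibility criterion for representations induced by essentially unitary ones (case of non-archimedean $\GL(n,\mathcal{A})$)}.
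Glas. Mat. Ser. III \textbf{49} (2014).

\bibitem[W]{W}
J.-L. Waldspurger,
\emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}.
J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem[Z]{Z}
A. V. Zelevinsky,
\emph{Induced representations of reductive $\mathfrak{p}$-adic groups. II. On irreducible representations of $\GL(n)$}.
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980).

\end{thebibliography}

\end{document}
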